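# Anisotropic loop cosmology is a symplectic modification of standard cosmology through the bounce

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that the improved effective dynamics of Bianchi I loop quantum cosmology, bounce included, is generated by the unmodified Hamiltonian constraint of general relativity and a single real-analytic symplectic structure. This structure is explicit, does not depend on the matter content, and leaves the metric and matter variables untouched. For nonnegative energy density and isotropic stress, it contains the entire history of every anisotropic solution that passes through the classical expanding regime. The result is optimal, since no structure of this kind contains an isotropic bounce. A necessary and sufficient criterion is given for other single-bounce regularizations. It is also shown that, if the momentum of a free scalar field may take part in the modification, every regularization is a symplectic modification through the bounce.

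## 1. Introduction

Quantum gravity is expected to change the Hamiltonian description of the universe at Planckian curvature. In minisuperspace there are two simple ways to model the change. Effective loop quantum cosmology (LQC) [1] keeps the Poisson bracket and alters the constraint. Models based on deformed Heisenberg algebras keep the constraint and alter the bracket.

The two approaches are related. Battisti [2] obtained the modified Friedmann equation of LQC from a square-root deformation of the bracket. Barca, Giovannetti and Montani [3] applied this deformation to the volume sector of the Bianchi I model. Espinoza-García [4] then proposed that effective LQC is in general a symplectic modification of standard cosmology, and gave brackets for several isotropic and anisotropic models. Consistency conditions for deformed brackets were studied in [5], and recent applications include [6, 7].

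These identifications with LQC stop short of its main prediction. The bracket $\{b,v\}\propto\sqrt{1-\lambda^2b^2}$ degenerates at the bounce, and the other half of the history requires the opposite sign of the root. Moreover, as we show below, the bracket proposed in [4] for the improved Bianchi I model violates the Jacobi identity. In this letter we determine when the identification holds for entire histories.

### 1.1 The holonomization prescription

Consider diagonal triads $p_i>0$ and connections $c_i$, with $\{c_i,p_j\}=8\pi G\gamma\,\delta_{ij}$ and unit lapse. Put

$$v=\sqrt{p_1p_2p_3},\qquad \bar\mu_i=\frac{\lambda p_i}{v},\qquad \rho_c=\frac{3}{8\pi G\gamma^2\lambda^2}.$$

We denote the classical phase space by $\Gamma$ and the effective one by $\Gamma'$. Effective momenta carry a prime. With $y_i=\bar\mu_ic_i$ and $x_i=\bar\mu_ic_i'$, the two Bianchi I constraints are [8]

$$\mathcal H=v\Big[\rho-\frac{\rho_c}{3}Q(y)\Big],\qquad \mathcal H_{\rm eff}=v\Big[\rho-\frac{\rho_c}{3}h(x)\Big],\tag{1}$$

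where

$$Q(y)=y_1y_2+y_2y_3+y_3y_1,\qquad h(x)=Q(\sin x_1,\sin x_2,\sin x_3).\tag{2}$$

The density $\rho\ge0$ is any smooth function of the triads and of finitely many canonical matter variables. The stress is *isotropic* if $\rho$ depends on the triads only through $v$. A *solution* is a maximal nonconstant trajectory on the constraint surface.

Write $\mathbf 1=(1,1,1)$, $e=\mathbf 1/\sqrt3$ and $\operatorname{tr}y=\sum_iy_i$. Let $y^\perp$ be the part of $y$ orthogonal to $e$. Then

$$Q(y)=\tfrac13(\operatorname{tr}y)^2-\tfrac12|y^\perp|^2.\tag{3}$$

The cone $C=\{Q\ge0,\ \operatorname{tr}\ge0\}$ is convex and contains the positive coordinate axes. Hence, for $s\in C$ and $M>0$,

$$s_j+s_k\ge0\quad(j\ne k),\qquad\qquad \max_is_i\le M\ \Rightarrow\ \min_is_i\ge-M/2.\tag{4}$$

The first inequality follows from $Q(s_1+t,s_2,s_3)=Q(s)+t(s_2+s_3)\ge0$ for all $t>0$. It is strict in the interior of $C$. The second follows from $Q(s_1,M,M)\ge0$.

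### 1.2 Symplectic modifications

A *symplectic modification* is a diffeomorphism $\Phi$ from an open subset of $\Gamma'$ onto an open subset of $\Gamma$ such that

$$\mathcal H\circ\Phi=\mathcal H_{\rm eff}.$$

If $\mathsf P$ is the canonical Poisson structure on $\Gamma'$, then $\Phi_*\mathsf P$ is a nondegenerate Poisson structure on the image. With this structure the classical Hamiltonian generates the effective dynamics. The modification *contains* a solution if that solution never leaves the domain of $\Phi$.

We call $\Phi$ *gravitational* if it fixes the triads and all matter variables. The maps considered in [4] are of this kind. Fixing the triads matters. Ben Achour and Livine [9] relate a version of LQC to classical cosmology by a canonical transformation, but the classical volume in their description differs from the volume that bounces.

The letter is organized as follows. Section 2 treats the flat Friedmann-Lemaître-Robertson-Walker (FLRW) model and two general obstructions. Section 3 contains the main construction. Section 4 deals with other regularizations, and Section 5 is a discussion.

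## 2. The case of the effective flat FLRW model

Here $\{b,v\}=4\pi G\gamma$, and

$$\mathcal H=v[\rho-\rho_c\lambda^2b^2],\qquad \mathcal H_{\rm eff}=v[\rho-\rho_cf(\lambda b')],$$

where $f$ is smooth and $f(x)=x^2+O(x^3)$. Standard LQC and the schemes mLQC-I and mLQC-II [10] correspond, respectively, to

$$f=\sin^2x,\qquad f=\sin^2x-(1+\gamma^2)\sin^4x,\qquad f=4\sin^2\tfrac x2\,\big(1+\gamma^2\sin^2\tfrac x2\big).$$

### 2.1 Two obstructions

We argue with (1). The isotropic case is the same with a single variable.

Let $\Phi$ be gravitational. At fixed triads and matter variables, the matrix $J=\partial y/\partial x$ is invertible and $h(x)=Q(y)$. Thus $\nabla h=J^{T}\nabla Q$. If $\nabla h=0$, then $\nabla Q=0$, so $y=0$ and $h=0$. On the other hand, the FLRW equation $\dot v=3vf'/(2\gamma\lambda)$ shows that a bounce at positive density has $f'=0$ and $f>0$.

Next, take any locally Lipschitz bivector on an open subset of $\Gamma$. On $\mathcal H=0$ we have $Q(y)\ge0$, so by (3) the equality $\operatorname{tr}y=0$ forces $y=0$ and $\rho=0$. Since $\rho\ge0$, it also forces $d\rho=0$, and hence $d\mathcal H=0$. Such a point is an equilibrium, which no solution can reach. The sign of $\operatorname{tr}y$ is therefore constant along solutions. For the standard bracket this is the sign of the expansion, because $\dot v=v\operatorname{tr}y/(\gamma\lambda)$.

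We have proved the following.

**Result 1.** *(i) The domain of a gravitational modification contains no point where $\nabla h=0$ and $h\neq0$. In particular, whatever $f$ is, no gravitational modification contains a flat FLRW bounce at positive density.*

*(ii) Suppose that a locally Lipschitz bracket makes $\mathcal H$ generate a bounce. On one side of the bounce, $\dot v$ has the sign opposite to the one given by the standard bracket at the same phase space point.*

By (ii), the standard bracket can be recovered on only one side of a bounce. We choose the expanding side.

### 2.2 Crossing the bounce with a free scalar field

Let $\rho=p_\phi^2/2v^2$. We can avoid obstruction (i) by changing $p_\phi$ while keeping $v$ and $\phi$ fixed. Define

$$\Delta=2\rho_cv^2\big[\lambda^2b^2-f(\lambda b)\big],\qquad b=b',\qquad p_\phi=\operatorname{sgn}(p'_\phi)\sqrt{p_\phi'^2+\Delta},\tag{5}$$

on the open set where $p'_\phi\ne0$ and the radicand is positive. This map is a diffeomorphism onto its image, and substitution gives $\mathcal H\circ\Phi=\mathcal H_{\rm eff}$. The nonzero brackets are

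$$\{b,v\}=4\pi G\gamma,\qquad \{\phi,p_\phi\}=\sqrt{1-\Delta/p_\phi^2},$$

$$\{b,p_\phi\}=\frac{2\pi G\gamma}{p_\phi}\,\partial_v\Delta,\qquad \{v,p_\phi\}=-\frac{2\pi G\gamma}{p_\phi}\,\partial_b\Delta.\tag{6}$$

On the constraint surface the radicand equals $2\rho_cv^2\lambda^2b^2$. This is positive, since $p'_\phi\neq0$ implies $f(\lambda b)>0$ and hence $b\neq0$. Finally, $p'_\phi$ is conserved, and $\Delta\to0$ with its derivatives as $\lambda\to0$.

**Result 2.** *For every $f$, including those of LQC, mLQC-I and mLQC-II, the structure (6) contains every solution with $p'_\phi\ne0$. It tends to the standard structure as $\lambda\to0$.*

## 3. Some relevant anisotropic models

### 3.1 The case of the effective Bianchi I model

We now show that anisotropy allows the bounce to be crossed with no change in the matter sector.

The bivector proposed in [4] has $\{c_i,p_j\}=\kappa_0\delta_{ij}\sqrt{1-y_i^2}$, with $\kappa_0$ constant and $\{c_i,c_j\}=\{p_i,p_j\}=0$. Since $y_1^2\propto1/p_2$, its Jacobi sum on $(c_2,c_1,p_1)$ is

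$$\{c_2,\{c_1,p_1\}\}=\frac{\kappa_0^2\,y_1^2\sqrt{1-y_2^2}}{2p_2\sqrt{1-y_1^2}},$$

which does not vanish for $y_1\ne0$. One can repair this by pushing $\mathsf P$ forward along $y_i=\sin x_i$, for $|x_i|<\pi/2$. However, with $s_i=\sin x_i$ and $\{i,j,k\}=\{1,2,3\}$, the effective equations give

$$\frac{\dot p_i}{p_i}=\frac{\cos x_i\,(s_j+s_k)}{\gamma\lambda}.\tag{7}$$

By (4), $\dot v$ cannot vanish along a solution in that chart. The repaired structure thus contains no bounce, and a different map is needed.

**The physical branch.** Let

$$K=\{x\in(-\pi/2,3\pi/2)^3:\ s\in C\}.$$

By (4), $K$ lies in $[-\pi/6,7\pi/6]^3$. We call its eight points with $s=0$ *nodes*.

As in Section 2.1, constraint points with $s=0$ are equilibria. A solution that meets $K$ therefore has $s\in C\setminus\{0\}$ at all times, and so it remains in $K$. We call these solutions the *physical branch*. They include every solution that is expanding at some instant when all $|x_i|<\pi/2$. Time reversal gives the mirror branch $-K$.

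**The map.** For $0<E<3$, the set $K\cap\{h=E\}$ will turn out to be a sphere, while $C\cap\{Q=E\}$ is a sheet of a hyperboloid. We map the first to the second by stereographic projection.

On the cube $(-\pi/2,3\pi/2)^3$ introduce the analytic coordinates

$$u_i=\sqrt2\,\sin\Big(\frac\pi4-\frac{x_i}2\Big)\in(-\sqrt2,\sqrt2),\qquad s_i=1-u_i^2.$$

For $u\neq0$ write $u=rn$, with $r>0$ and $|n|=1$, and set

$$\sigma=n_1^2n_2^2+n_2^2n_3^2+n_3^2n_1^2\in[0,\tfrac13].$$

Then

$$h=3-2r^2+\sigma r^4,\qquad \operatorname{tr}s=3-r^2.\tag{8}$$

Define $y=\Psi(x)$ by

$$y^\perp=w:=-\frac{4\sqrt3\;n^\perp}{1+e\cdot n},\qquad \operatorname{tr}y=\sqrt{3h+\tfrac32|w|^2}.\tag{9}$$

Its domain $\mathcal D$ is the open subset of the cube where $u\ne0$, $n\ne-e$, $\sigma r^2<1$ and the radicand is positive. By (3), $Q\circ\Psi=h$.

The map $\Psi$ is an analytic diffeomorphism onto its image, because each of the following steps is one:

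1. The step $(r,n)\mapsto(h,n)$, since $\partial h/\partial r^2=-2(1-\sigma r^2)<0$ on the interval $\sigma r^2<1$.
2. The step $n\mapsto w$, which is a rescaled stereographic projection from $-e$.
3. The step $(h,w)\mapsto y$, by (3).

With $\xi=-y^\perp/(4\sqrt3)$, the inverse $x=X(y)$ is

$$n=\frac{(1-|\xi|^2)e+2\xi}{1+|\xi|^2},\qquad r^2=\frac{3-Q(y)}{1+\sqrt{1-\sigma\,(3-Q(y))}},\qquad X_i=\frac\pi2-2\arcsin\frac{rn_i}{\sqrt2}.\tag{10}$$

**Its domain and image.** Let $x_*=\frac\pi2\mathbf 1$, and let

$$L=\{t\mathbf 1:\ \pi/2\le t<\pi\}.$$

Take $x\in K$ which is neither a node nor a point of $L$. Then $u\ne0$ and $n\ne-e$. Also $\operatorname{tr}s>0$, so $r^2<3$ and $\sigma r^2<1$. The radicand in (9) could vanish only if $h=0$ and $n=e$, which would make $x$ a node. Hence

$$\mathcal D\supset K\setminus(L\cup\text{nodes}).\tag{11}$$

Conversely, take $y\in C$ with $0<Q(y)<3$. Formula (10) gives $0<r^2<3$ and $\sigma r^2<1$. By (8), the vector $s_i=1-r^2n_i^2$ lies in $C$, and then (4) gives $r^2n_i^2\le3/2$. Thus $X(y)$ is defined and lies in $K\cap\mathcal D$. The image of $\Psi$ therefore includes all classical expanding data with $0<\rho<\rho_c$.

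**The Poisson structure.** Extend $\Psi$ by the identity on the triads and the matter variables. This is a gravitational modification, with symplectic form

$$\omega^\lambda=\frac1{8\pi G\gamma}\sum_idp_i\wedge d\Big(\frac{X_i(y)}{\bar\mu_i}\Big)+\omega_{\rm matter}.\tag{12}$$

In terms of $\kappa=8\pi G\gamma\lambda$ and $J=(\partial X/\partial y)^{-1}$, the gravitational brackets are $\{p_i,p_j\}=0$ and

$$\{y_i,\ln p_j\}=\frac\kappa v\,J_{ij},\qquad \{y_i,y_j\}=\frac{\kappa}{2v}\sum_{k,l}J_{ik}J_{jl}\,(X_k-X_l).$$

To take the limit $\lambda\to0$, put $x=\lambda k$ with $k_i=c'_ip_i/v$ fixed and $\operatorname{tr}k>0$. For small $\lambda$ this point lies in $\mathcal D$, and $u=\mathbf 1-\lambda k/2+O(\lambda^2)$. It follows that

$$w/\lambda=k^\perp+O(\lambda),\qquad h/\lambda^2=Q(k)+O(\lambda^2).$$

Both expressions are analytic in $(\lambda,k)$. By (9), $\Psi(\lambda k)/\lambda=k+O(\lambda)$ with all derivatives, locally uniformly. Hence $\omega^\lambda$ tends to the standard form on the half-space $\sum_ic_ip_i>0$.

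**The solutions it contains.** The operator $D_i=p_i\partial_{p_i}-c'_i\partial_{c'_i}$ satisfies $D_iv=v/2$ and $D_ix_j=-x_j/2$. For isotropic stress,

$$\frac{d}{dt}(c'_ip_i)=8\pi G\gamma\,D_i\mathcal H_{\rm eff}$$

is thus independent of $i$. This gives the known conservation law [8]

$$v\,(x_i-x_j)=\text{const}.\tag{13}$$

A solution that is *anisotropic* at one time, meaning $x^\perp\neq0$, therefore never meets $L$. By (11) it remains in $\mathcal D$, and this includes vacuum solutions.

For example, the points $x=(\frac\pi2+a,\frac\pi2-a,\frac\pi2)$, with $a\ne0$ small, have $\dot v=0$ by (7). For a free scalar field they are bounces, by continuity from the isotropic case. They lie in $\mathcal D$, where (12) is analytic and nondegenerate.

An isotropic solution that avoids $x_*$ stays on one half of the diagonal. It is contained either in $\Psi$ or in the modification $x\mapsto-\Psi(\pi\mathbf 1-x)$. A solution through $x_*$ is excluded by Result 1, since $\nabla h(x_*)=0$ and $h(x_*)=3$.

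Finally, (8) and (10) show that $n$ parametrizes $K\cap\{h=E\}$ as a sphere for $0<E<3$. A sphere cannot be embedded as an open subset of a hyperboloid. Every gravitational modification must therefore omit a point of each such sphere, and $L$ meets each of them exactly once.

This establishes our main result.

**Result 3.** *The analytic symplectic form (12) is independent of the matter Hamiltonian. Its domain includes all classical expanding data with $0<\rho<\rho_c$, and it tends to the standard form as $\lambda\to0$. For $\rho\ge0$ and isotropic stress, the following hold on the physical branch.*

*(i) With this one form, the classical constraint generates every anisotropic effective solution over its entire interval of existence.*

*(ii) A solution is contained in some gravitational modification if and only if it avoids the isotropic bounce point $x_*$.*

*(iii) The construction omits the least possible number of points, namely one, from each level set $K\cap\{h=E\}$ with $0<E<3$.*

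### 3.2 Anisotropic stress and spatial curvature

For general $\rho\ge0$ the law (13) may fail, but (11) and the invariance of $K$ still hold. Let $\dim\Gamma'=2N$.

On $L\setminus\{x_*\}$ the derivative of $h$ along $L$ is nonzero. The constraint points with $x\in L\setminus\{x_*\}$ thus form a manifold of dimension $2N-3$. The points with $x=x_*$ lie in another manifold of that dimension.

The trajectories through these two manifolds sweep out a set of Hausdorff dimension at most $2N-2$. This set has measure zero in the regular part of the constraint surface, whose dimension is $2N-1$. Consequently, *for any $\rho\ge0$, the form (12) contains almost every solution of the physical branch.*

This applies to diagonal class A models when the extrinsic curvature is holonomized, as in [11]. Their constraints have the form (1), with $\rho$ replaced by $\rho-{}^{(3)}\!R/16\pi G$. Since ${}^{(3)}\!R\le0$ for every type except IX [12], all those types are covered by the same form (12).

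### 3.3 The case of the effective Kantowski-Sachs model

The vacuum constraint is proportional to $2bc\sqrt{p_c}+(b^2+\gamma^2)p_b/\sqrt{p_c}$. The scheme considered in [4, 13] replaces $b$ and $c$ by $\sin(\lambda_1b')/\lambda_1$ and $\sin(\lambda_2c')/\lambda_2$, with constant $\lambda_1,\lambda_2$.

The effective constraint surface has points with $\cos\lambda_1b'=\cos\lambda_2c'=0$ and $p_b\ne0$. There the derivatives of the constraint with respect to $b'$ and $c'$ vanish. The corresponding classical derivatives vanish only at $b=c=0$, where the classical constraint is nonzero.

The argument of Section 2.1 now shows that no gravitational modification contains the solutions through these points. They are the transitions in which both triad components turn around simultaneously.

## 4. Some alternative effective schemes

### 4.1 General single-bounce regularizations

Let $h$ in (1) now be any smooth permutation-invariant function on $\mathbb R^3$ with $h=Q+O(|x|^3)$. Let $\Omega$ be the component of $\{h>0\}$ that contains $t\mathbf 1$ for small $t>0$. We call $h$ a *single-bounce regularization* if:

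- $\Omega$ is bounded and meets the diagonal in one segment $\{t\mathbf 1:0<t<t_1\}$;
- this segment contains exactly one critical point $x_*=t_*\mathbf 1$ of $h$, and that point is nondegenerate.

Put $h_*=h(x_*)$ and $L=\{t\mathbf 1:t_*\le t<t_1\}$.

By Result 1, a critical point in $\Omega$ off the diagonal lies outside every gravitational modification. We show that this is the only obstruction. Assume, then, that there is no such point.

The function $h$ vanishes on $\partial\Omega$, so $x_*$ is its unique maximum in $\Omega$. The map $h:\Omega\setminus\{x_*\}\to(0,h_*)$ is a proper submersion. By the Morse lemma at $x_*$, its fibres are spheres. By permutation symmetry, $\nabla h$ is tangent to $L\setminus\{x_*\}$, which meets each fibre once.

The Morse lemma at the origin gives a local diffeomorphism $\psi$ with $h=Q\circ\psi$ and $d\psi_0=\mathrm{id}$. We take its domain disjoint from $L$. For small $\delta>0$, the set

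$$B=\psi^{-1}\{y:\ \operatorname{tr}y>0,\ 0<Q(y)\le\delta^2,\ |y^\perp|\le\delta\}$$

is relatively closed in $\Omega$.

Let $Z_0$ be the pullback by $\psi$ of the vector field $\partial/\partial Q$, taken at fixed $y^\perp$. Choose a smooth function $\chi$ on $\Omega$ that equals 1 on $B$ and is supported where $\psi$ is defined and $\operatorname{tr}\psi>0$. The field

$$Z=\chi Z_0+(1-\chi)\frac{\nabla h}{|\nabla h|^2}$$

satisfies $Zh=1$ and is tangent to $L\setminus\{x_*\}$. By properness, its flow gives a diffeomorphism

$$\Omega\setminus L\simeq(0,h_*)\times(S\setminus\{a\}),$$

where $S=\Omega\cap\{h=\delta^2\}$ and $\{a\}=S\cap L$.

The punctured sphere $S\setminus\{a\}$ is diffeomorphic to a plane. We use the disc theorem [14], which says that two equally oriented smooth embeddings of a closed disc in the plane differ by a diffeomorphism of the plane. It implies that the coordinate $\psi^\perp$ on the disc $S\cap B$ extends to a diffeomorphism $w:S\setminus\{a\}\to e^\perp$.

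Extend $w$ to be constant along $Z$, and define $\Psi$ by $\Psi^\perp=w$ and $\operatorname{tr}\Psi=(3h+\frac32|w|^2)^{1/2}$. Then $\Psi$ is a diffeomorphism from $\Omega\setminus L$ onto $C\cap\{0<Q<h_*\}$, and $Q\circ\Psi=h$.

On $B$ we have $\Psi=\psi$, which gives the standard limit as $\lambda\to0$ in the interior of the cone. The derivation of (13) holds for any $h$. We conclude as follows.

**Result 4.** *A single-bounce regularization admits a gravitational modification covering all anisotropic points of $\Omega$ if and only if $h$ has no anisotropic critical point in $\Omega$. In that case the modification can be chosen independent of matter and standard in the limit $\lambda\to0$. For $\rho>0$ and isotropic stress, it contains every anisotropic solution that meets $\Omega$.*

For (2) one may take $\psi_i=\sin x_i$. The repaired bracket of Section 3.1, restricted to $B$, then extends smoothly through every anisotropic bounce in $\Omega$.

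The criterion also covers holonomy corrections of every finite order [15]. These have $h=Q(F_1,F_2,F_3)$, where $F_i=F(\sin x_i)$ and $F$ is a Taylor polynomial of $\arcsin$. By (4), $F_i\ge-F(1)/2$ on $\Omega$, so $\Omega$ is bounded and $\sin x_i\neq-1$ there. Also

$$\partial_ih=F'(\sin x_i)\cos x_i\,(F_j+F_k),$$

with $F'>0$ and $F_j+F_k>0$. The only critical point in $\Omega$ is therefore $\frac\pi2\mathbf 1$. Its Hessian is $-2F(1)F'(1)$ times the identity, so it is nondegenerate.

### 4.2 Arbitrary regularizations with a free scalar field

The construction (5) extends to anisotropic models with no hypothesis on critical points. For the Bianchi I and Kantowski-Sachs models, there are triad-dependent linear coordinates $(y_0,w)$ on the space of connections in which

$$\mathcal H=-y_0^2+|w|^2+W+\frac{p_\phi^2}{2v},\qquad \mathcal H_{\rm eff}=-T_\lambda+W+\frac{p_\phi'^2}{2v}.$$

Here $W$ depends only on the triads, and $T_\lambda$ is any smooth function of the triads and of $(y_0',w')$.

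In fixed units, let $\Sigma(t)=\lambda\ln(1+e^{t/\lambda})$. This is a diffeomorphism of $\mathbb R$ onto $(0,\infty)$ with $\Sigma(t)>t$. Set $R=\sqrt{\Sigma(|w'|^2+W)}$, and define

$$w=w',\qquad y_0=R+\Sigma(y_0'-R),$$

$$p_\phi=\operatorname{sgn}(p'_\phi)\sqrt{p_\phi'^2+2v\,(y_0^2-|w|^2-T_\lambda)}.\tag{14}$$

Where $p'_\phi\neq0$ and the radicand is positive, this triangular map is a diffeomorphism onto its image, with $\mathcal H\circ\Phi=\mathcal H_{\rm eff}$. On the constraint surface the radicand is $2v(y_0^2-|w|^2-W)$. This is positive because $y_0>R$.

Suppose that $T_\lambda$ tends to the classical kinetic term locally uniformly with all derivatives. Consider a compact subset of the region

$$y_0'>0,\qquad y_0'^2>|w'|^2+W,\qquad p'_\phi\ne0.$$

On it, $y_0'-R$ has a positive lower bound for small $\lambda$, and the derivatives of $R$ grow at most as powers of $1/\lambda$. Hence

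$$y_0-y_0'=\lambda\ln\big(1+e^{-(y_0'-R)/\lambda}\big)$$

tends to zero with all derivatives, and $\Phi$ tends to the identity.

**Result 5.** *With a free scalar field, every smooth regularization of these models admits a symplectic modification that fixes the triads and $\phi$ and contains every solution with $p'_\phi\ne0$. If the regularization has the classical limit, the modification tends to the identity on the region above.*

In particular, the polymer Bianchi I model of [4] is a symplectic modification through its bounce.

## 5. Discussion

For the improved Bianchi I model, the thesis of [4] holds for entire histories, with the single exception of those that pass through the isotropic bounce point. That exception cannot be removed without changing the metric or the matter variables.

Result 1(ii) shows what any such description must give up. The contracting phase cannot be represented by classically contracting data. In our construction, the low-curvature contracting regime $x\to\pi\mathbf 1$ has $n\to-e$, and hence $|y^\perp|\to\infty$. It occupies the region that the standard bracket would assign to a shear-dominated singularity.

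The interpretation in [4] as a classical limit of a Wheeler-DeWitt type quantization also extends through the bounce, by standard semiclassical analysis. The variables $\ln p_i$ and $-c'_ip_i/(8\pi G\gamma)$, together with the matter variables, are global Darboux coordinates for (12). Weyl quantization in these coordinates, at fixed $\lambda$, gives

$$[\hat A,\hat A']=i\hbar\,\widehat{\{A,A'\}}+O(\hbar^3)$$

in operator norm for smooth compactly supported observables [16]. The bracket here is the modified one.

Given a compact segment $z(t)$ of a contained solution, multiply $\mathcal H$ by a smooth compactly supported cutoff equal to 1 near the segment. Egorov's theorem [16] states that the Heisenberg evolution of $\hat A$ equals the quantization of the classically evolved $A$, up to $O(\hbar)$ in norm on bounded time intervals. A coherent state centred at $z(0)$ therefore has

$$\langle\hat A(t)\rangle=A(z(t))+O(\hbar)$$

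along the segment, even when the segment includes the bounce.

We have not constructed a physical inner product or studied the constraint operator without a cutoff. We have also not treated the region $h<0$ explored by Bianchi IX solutions, or the remaining vacuum Kantowski-Sachs solutions.
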